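\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ul}{\mathrm{uloc}}
\newcommand{\one}{\mathbf{1}_{X>0}}

\title{The western boundary layer near a nonperiodic rough coast:\\
a short proof by weighted energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear system that governs the western boundary layer of
the single-layer quasigeostrophic model along a rough coast. L\'opez Ruiz
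showed that for small data it is well-posed in uniformly local Sobolev spaces
and that its solution decays exponentially, with no structural assumption on
the roughness. We derive this theorem from one elementary weighted inequality.
Existence and decay follow from the Lax--Milgram lemma and a contraction,
applied directly in the whole domain. The same inequality gives uniqueness
among all uniformly local solutions that vanish at infinity, whatever their
size. The coast only needs to be a bounded continuous graph.

\bigskip
\noindent{\bf Keywords:} Munk layers, nonperiodic roughness, Kato spaces,
weighted energy estimates.

\medskip
\noindent{\bf MSC:} 35B40, 35J40, 35Q35.
\end{abstract}

\section{Introduction}

This paper is about the intense current that forms along the western shore of
an ocean basin when that shore is irregular at small scales. In the homogeneous
model of wind-driven circulation, the stream function obeys, after scaling,
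\begin{equation}\label{qg}
\left(\partial_t+\nabla^\perp\Psi^\varepsilon\cdot\nabla\right)
\left(\Delta\Psi^\varepsilon+\varepsilon^{-3}y\right)+\Delta\Psi^\varepsilon
=\varepsilon^{-3}\,\mathrm{curl}\,\tau+\Delta^2\Psi^\varepsilon ,
\end{equation}
with no-slip boundary conditions. Here $\tau$ is the wind stress and
$\varepsilon^{-3}y$ accounts for the variation of the Coriolis parameter with
latitude. As $\varepsilon\to0$, layers of width $\varepsilon$ appear near the
coasts.

Desjardins and Grenier \cite{DG} justified these Munk layers for smooth coasts,
where the profiles solve linear ordinary differential equations. Bresch and
G\'erard-Varet \cite{BGV} added periodic irregularities of size $\varepsilon$,
which lead to a quasilinear elliptic equation for the western profile.
L\'opez Ruiz \cite{LR} then removed the periodicity. The central result of
that work, \cite[Theorem 1]{LR}, states that the nonlinear western profile
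exists, is unique and decays exponentially. This is the theorem proved here.
The eastern profiles and the convergence of the expansion are the subject of
separate theorems in \cite{LR}, which we do not revisit.

Without periodicity the profile has infinite energy, and its domain is
unbounded in both directions. The proof in \cite[Sections 4--6]{LR}, which
builds on \cite{GVM,DP,DGV}, therefore cuts the domain into a half-plane and a
rough channel. The half-plane is handled by Fourier analysis, through the roots
of a complex quartic, a Green function and a Poincar\'e--Steklov operator on
Kato spaces. The channel is handled by the induction of Lady\v{z}enskaja and
Solonnikov \cite{LS}. Higher regularity estimates and the implicit function
theorem then join the two pieces.

We need none of these steps. If $\Delta^2u-\partial_Xu$ is multiplied by
$e^{2\kappa X}u$, the Coriolis term contributes $\kappa\int e^{2\kappa X}u^2$,
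whereas commuting the weight with the bilaplacian costs only
$C\kappa^4\int e^{2\kappa X}u^2$. For small $\kappa$ the operator is thus
coercive, and it remains so if the weight also decays at rate $\kappa$ along
the coast. We draw two consequences:
\begin{enumerate}
\item The profile exists and decays exponentially, by the Lax--Milgram lemma
and one contraction.
\item Every uniformly local solution, however large, converges exponentially to
a constant. This gives uniqueness with no restriction on the competing
solution, whereas the fixed point and implicit function arguments of \cite{LR}
compare small solutions only.
\end{enumerate}

The ingredients have a history. The weight $e^x$ was used for the stationary
Munk equation in a bounded basin by Dalibard and Saint-Raymond
\cite[Chapter 1]{DSR}, following Bresch and Colin \cite{BC}. The scaling
$X\sim Y^4$ of Section \ref{s:far} is that of the northern and southern layers
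in \cite{DSR}. Deducing decay from coercivity with exponential weights is the
method of Agmon \cite{Ag}. Translating an integrable weight to obtain uniformly
local bounds is familiar for the Navier--Stokes equations \cite{AZ,Ga}.
Finally, absorbing a small boundary layer through a Hardy inequality is
classical, see for instance \cite[Section 9]{LR}.

\section{Preliminaries and main results}

Let $x=\chi_w(y)$ and $x=\chi_e(y)$ be the smooth western and eastern shores.
The fast variables are $X=(x-\chi_w(y))/\varepsilon$ and $Y=y/\varepsilon$.
The roughness is a positive bounded function $\gamma$, and we set
\[
\omega=\{X>-\gamma(Y)\},\qquad \sigma=\{X=0\},\qquad M=\sup\gamma .
\]
The slow variables $(t,y)$ are parameters. They enter only through the two real
numbers
\[
\alpha=\chi_w'(y),\qquad
\phi=\int_{\chi_w(y)}^{\chi_e(y)}\mathrm{curl}\,\tau(t,x,y)\,dx ,
\]
and $|\alpha|\le A:=\|\chi_w'\|_\infty$. From now on,
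\[
\nabla=(\partial_1,\partial_2)=(\partial_X,\ \partial_Y-\alpha\partial_X),\qquad
\nabla^\perp=(-\partial_2,\partial_1),\qquad \Delta=\partial_1^2+\partial_2^2 .
\]
These are the operators $\nabla_w,\nabla_w^\perp,\Delta_w$ of \cite{LR}. They
are the Euclidean ones in the coordinates $(X+\alpha Y,Y)$, so the usual rules
of calculus apply. The advection term is
\[
Q(\Psi)=\nabla^\perp\cdot\big((\nabla^\perp\Psi\cdot\nabla)\nabla^\perp\Psi\big)
=\nabla\cdot(\Delta\Psi\,\nabla^\perp\Psi).
\]
With brackets denoting jumps, the western profile solves
\begin{equation}\label{bl}
\left\{\begin{aligned}
&Q(\Psi)+\partial_X\Psi-\Delta^2\Psi=0\quad\text{in }\omega\setminus\sigma,\\
&[\Psi]|_\sigma=\phi,\qquad [\partial_X^m\Psi]|_\sigma=0,\quad m=1,2,3,\\
&\Psi=\partial_n\Psi=0\quad\text{on }\partial\omega,
\end{aligned}\right.
\end{equation}
together with the far-field condition \cite[(3.2)]{LR}
\begin{equation}\label{far}
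\Psi\longrightarrow0\quad\text{as }X\to+\infty .
\end{equation}

For $k=(k_1,k_2)\in\Z^2$, let $S_k=k+(0,1)^2$ and $\|f\|_k=\|f\|_{H^2(S_k)}$.
Functions on $\omega$ are extended by zero, and the norm of the Kato space is
$\|f\|_{H^2_\ul}=\sup_k\|f\|_k$. No square meets $\sigma$, so this also makes
sense for functions with a jump there. Derivatives of such functions are always
computed away from $\sigma$. We define
\[
\cH=\{u\in H^2_\ul(\R^2):\ \varphi u\in H^2_0(\omega)
\text{ for all }\varphi\in C_c^\infty(\R^2)\}.
\]
For Lipschitz $\gamma$, this is the set of $u\in H^2_\ul(\omega)$ with
$u=\partial_nu=0$ on $\partial\omega$. We also set
\[
a(f,\varphi)=\int\left(\Delta f\,\Delta\varphi-\varphi\,\partial_Xf\right),\qquad
b(f,\tilde f,\varphi)=\int\Delta\tilde f\;\nabla^\perp f\cdot\nabla\varphi .
\]
The embedding $H^1(S_k)\subset L^4(S_k)$ gives
\begin{equation}\label{tri}
|b(f,\tilde f,\varphi)|\le C\sum_k\|f\|_k\|\tilde f\|_k\|\varphi\|_k .
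\end{equation}

\begin{definition}
A function $\Psi$ is an $H^2_\ul$ solution of \eqref{bl} if
$\Psi-\phi\one\in\cH$ and
\begin{equation}\label{weak}
a(\Psi,\varphi)+b(\Psi,\Psi,\varphi)=0
\qquad\text{for all }\varphi\in C_c^\infty(\omega).
\end{equation}
\end{definition}

Indeed, $\phi$ does not depend on $(X,Y)$, so the jump conditions say that
$\Psi-\phi\one$ solves the equation across $\sigma$. Conversely, under
\eqref{weak} this function is smooth in $\omega$ (Lemma \ref{l:reg}), so the
equation and the jump conditions hold classically. By truncation and density,
\eqref{weak} extends to every $\varphi\in\cH$ with $\sum_k\|\varphi\|_k<\infty$.

\begin{theorem}\label{t:main}
Let $\gamma$ be positive, bounded and continuous. There are constants
$\delta_0,\delta,C>0$, depending only on $A$ and $M$, such that for
$|\phi|<\delta_0$ problem \eqref{bl}--\eqref{far} has exactly one $H^2_\ul$
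solution $\Psi$. It satisfies
\begin{equation}\label{decay}
\|e^{\delta X}\Psi\|_{H^2_\ul}\le C|\phi| .
\end{equation}
\end{theorem}

The constants are uniform in $(t,y)$, so this contains \cite[Theorem 1]{LR},
where $\gamma\in W^{2,\infty}(\R)$ and $\|\phi\|_\infty<\delta_0$. The sense
given to \eqref{far} does not matter: by the next result, convergence along a
single sequence of points is enough.

\begin{theorem}\label{t:far}
Let $\Psi\in H^2_\ul(\{X>0\})$ solve $Q(\Psi)+\partial_X\Psi-\Delta^2\Psi=0$ in
$\{X>0\}$. There are $c\in\R$ and $C,\nu>0$, depending on $\Psi$, such that
\[
|\Psi-c|+|\nabla\Psi|+|\nabla^2\Psi|\le Ce^{-\nu X}\qquad\text{for }X\ge2 .
\]
\end{theorem}

\begin{remark}
Condition \eqref{far} is imposed in \cite[Section 3]{LR} and is implicit in
the statement of \cite[Theorem 1]{LR}. It cannot be dropped. If $\Psi_\phi$
denotes the solution of Theorem \ref{t:main}, then $\Psi_{\phi-c}+c\one$ solves
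\eqref{bl} whenever $|\phi-c|<\delta_0$.
\end{remark}

\paragraph{Plan of the paper.}
Section \ref{s:lin} contains the weighted inequality and the linear theory.
Existence and estimate \eqref{decay} are obtained in Section \ref{s:ex}. The
rest of Section \ref{s:nl} proves Theorem \ref{t:far} and uniqueness. The
appendix recalls interior regularity.

\section{The linear problem}\label{s:lin}

\subsection{A weighted inequality}

Let $g$ be a smooth function on $\R^2$ with bounded first and second
derivatives. Put
\[
\rho=e^g,\qquad \mu=|\nabla g|^2+|\nabla^2g|,
\]
so that $|\nabla\rho|=\rho|\nabla g|$ and $|\nabla^2\rho|\le\rho\mu$. All
tensors carry the Euclidean norm. Let $H^2(\rho)$ be the space of scalar or
vector functions on $\R^2$ with
$\|f\|_{H^2(\rho)}^2=\int\rho\,(|f|^2+|\nabla f|^2+|\nabla^2f|^2)<\infty$. On it
we define an energy and a remainder:
\[
\cE(f)=\int\rho\Big(|\Delta f|^2+\tfrac12\,\partial_Xg\,|f|^2\Big),\qquad
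\cR(f)=\int\rho\,|\nabla^2f|\big(|\nabla g||\nabla f|+\mu|f|\big).
\]
For scalar $f$, we have
$\Delta(\rho f)=\rho\Delta f+2\nabla\rho\cdot\nabla f+f\Delta\rho$ and
$-\int\rho f\partial_Xf=\frac12\int\rho\,\partial_Xg\,f^2$. Moreover,
$\nabla^\perp f\cdot\nabla(\rho f)=f\,\nabla^\perp f\cdot\nabla\rho$. Since
$|\Delta f|\le\sqrt2|\nabla^2f|$, it follows that
\begin{equation}\label{ab}
a(f,\rho f)\ge\cE(f)-3\cR(f),\qquad
|b(f,f,\rho f)|\le2\|f\|_\infty\cR(f).
\end{equation}
First derivatives will be recovered from the identity
\begin{equation}\label{grad}
\int\rho|\nabla f|^2=-\int\rho f\Delta f+\frac12\int f^2\Delta\rho .
\end{equation}

\begin{lemma}\label{l:key}
For every $K\ge0$ there is a constant $C_K$, depending only on $K$, such that
for all $f\in H^2(\rho)$,
\[
\cE(f)-K\cR(f)\ge\frac12\int\rho\Big(|\nabla^2f|^2
+(\partial_Xg-C_K\mu^2)|f|^2\Big).
\]
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(\R^2)$. Let $D$, $G$, $Z$ be the norms
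in $L^2(\rho\,dXdY)$ of $|\nabla^2f|$, $|\nabla g||\nabla f|$ and $\mu|f|$.
Since $|\nabla(\rho|\nabla g|^2)|\le2\rho\mu|\nabla g|$,
\[
G^2=-\sum_i\int f\cdot\partial_i\big(\rho|\nabla g|^2\partial_if\big)
\le2DZ+2GZ\le 2DZ+\tfrac12G^2+2Z^2 .
\]
Hence $G\le2\sqrt{DZ}+2Z$, and
$\cR(f)\le D(G+Z)\le2D^{3/2}Z^{1/2}+3DZ$. By Young's inequality,
\[
(K+3)\cR(f)\le\tfrac12D^2+\tfrac12C_KZ^2 .
\]
On the other hand, two integrations by parts give
\[
D^2-\int\rho|\Delta f|^2
=\sum_{i,j}\int\partial_jf\cdot\big(\partial_j\rho\;\partial_i^2f
-\partial_i\rho\;\partial_i\partial_jf\big)\le3\cR(f).
\]
Therefore $\int\rho|\Delta f|^2-K\cR(f)\ge\frac12D^2-\frac12C_KZ^2$, which is
the claim.
\end{proof}

Write $\langle s\rangle=\sqrt{1+s^2}$. Our main weights are
\[
\rho_{\kappa,j}=\exp\big(2\kappa X-\langle\kappa(Y-j)\rangle\big),
\qquad 0<\kappa\le1,\quad j\in\Z .
\]
Each varies on a unit square by at most an absolute factor. They satisfy
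$\partial_Xg=2\kappa$ and $\mu^2\le C(A)\kappa^4$. Thus for every $K$ there is
$\kappa_K\in(0,1]$, depending only on $K$ and $A$, such that
\begin{equation}\label{coer}
\cE(f)-K\cR(f)\ge\frac12\int\rho\big(|\nabla^2f|^2+\kappa|f|^2\big)
\qquad\text{if }\rho=\rho_{\kappa,j},\ \kappa\le\kappa_K .
\end{equation}
We fix once and for all $\delta=\kappa_3$.

\subsection{Solution in Kato spaces}

Let $\|f\|_*=\sup_ke^{\delta k_1}\|f\|_k$, a norm equivalent to
$\|e^{\delta X}f\|_{H^2_\ul}$, and let $\cH_*$ be the Banach space of
$u\in\cH$ with $\|u\|_*<\infty$. Here and in Section \ref{s:ex}, constants
depend only on $A$ and $M$.

\begin{proposition}\label{p:lin}
Let $F$ be a linear form on $C_c^\infty(\omega)$ such that, for some $N\ge0$,
\begin{equation}\label{source}
|F(\varphi)|\le N\sum_ke^{-2\delta k_1}\|\varphi\|_k .
\end{equation}
There is $u\in\cH_*$, depending linearly on $F$, such that
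$a(u,\varphi)=F(\varphi)$ for all $\varphi\in C_c^\infty(\omega)$, and
$\|u\|_*\le CN$.
\end{proposition}

\begin{proof}
Write $\rho_j=\rho_{\delta,j}$. Any two of the norms $H^2(\rho_j)$ are
equivalent, so the closure $V$ of $C_c^\infty(\omega)$ in $H^2(\rho_j)$ does
not depend on $j$. The bilinear form $(u,v)\mapsto a(u,\rho_jv)$ is continuous
on $V$. By \eqref{ab}, \eqref{coer} and \eqref{grad},
\begin{equation}\label{lm1}
a(v,\rho_jv)\ge C^{-1}\|v\|^2_{H^2(\rho_j)} .
\end{equation}
Only squares with $k_1\ge-M-1$ meet $\omega$, so the Cauchy--Schwarz inequality
gives
\begin{equation}\label{lm2}
|F(\rho_jv)|\le CN\Big(\sum_{k:\;k_1\ge-M-1}e^{-4\delta k_1}\rho_j(k)\Big)^{1/2}
\|v\|_{H^2(\rho_j)}\le CN\|v\|_{H^2(\rho_j)} ,
\end{equation}
because $e^{-4\delta k_1}\rho_j(k)\le e^{-2\delta k_1-\delta|k_2-j|}$. The
constants do not depend on $j$.

The Lax--Milgram lemma, applied with $j=0$, provides a unique $u\in V$ with
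$a(u,\varphi)=F(\varphi)$ for all $\varphi\in C_c^\infty(\omega)$. By density,
$a(u,\rho_jv)=F(\rho_jv)$ for every $v\in V$ and every $j$. Taking $v=u$ and
using \eqref{lm1}--\eqref{lm2}, we get $\|u\|_{H^2(\rho_j)}\le CN$ for all $j$.
Since $\rho_{k_2}\ge C^{-1}e^{2\delta k_1}$ on $S_k$, this gives
$\|u\|_*\le CN$.
\end{proof}

\section{The nonlinear problem}\label{s:nl}

Throughout this section, $\theta=\theta(X)$ is a fixed smooth function, equal
to $0$ for $X\le1$ and to $1$ for $X\ge2$.

\subsection{Existence and exponential decay}\label{s:ex}

We lift the jump by $\ell=\one-\theta$, which is supported in
$\{0\le X\le2\}$, and seek $\Psi=u+\phi\ell$ with $u\in\cH_*$. Equation
\eqref{weak} becomes
\[
a(u,\varphi)=F_u(\varphi):=-\phi\,a(\ell,\varphi)
-b(u+\phi\ell,\,u+\phi\ell,\,\varphi).
\]
The form $a(\ell,\cdot)$ satisfies \eqref{source} with $N=C$. By \eqref{tri},
the form $b(f,\tilde f,\cdot)$ satisfies it with $N=C\|f\|_*\|\tilde f\|_*$.
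Let $Tu$ be the solution that Proposition \ref{p:lin} associates with $F_u$.
Then
\begin{align*}
\|Tu\|_*&\le C_0|\phi|+C_0\big(\|u\|_*+|\phi|\big)^2,\\
\|Tu-Tu'\|_*&\le C_0\big(\|u\|_*+\|u'\|_*+|\phi|\big)\|u-u'\|_* .
\end{align*}
If $|\phi|<\delta_0$ with $\delta_0$ small enough, $T$ is a contraction of the
closed ball of radius $2C_0|\phi|$ in $\cH_*$. Its fixed point gives a solution
$\Psi$ of \eqref{bl} with $\|\Psi\|_*\le C|\phi|$. This is \eqref{decay}, and it
implies \eqref{far} uniformly in $Y$. \qed

\subsection{Behavior of arbitrary solutions at infinity}\label{s:far}

We now prove Theorem \ref{t:far} by applying Lemma \ref{l:key} twice, first to
the stream function and then to its gradient.

By Lemma \ref{l:reg}, the function $f=\theta\Psi$ is smooth on $\R^2$ and
bounded together with each of its derivatives. It vanishes for $X\le1$ and
solves
\begin{equation}\label{eqf}
\Delta^2f-Q(f)-\partial_Xf=r,
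\end{equation}
where $r$ is bounded and supported in $\{1\le X\le2\}$. Let
$K=5(1+\|f\|_\infty)$. Fix $X_0\ge2$, $Y_0\in\R$ and $R\ge1$. Constants may now
depend on $\Psi$, but not on $X_0$, $Y_0$ or $R$. The weights below decay
exponentially on the support of $f$, which justifies the integrations by parts.

\textit{Step 1. Energy estimate.} Take $\rho_0=e^{g_0}$ with
\[
g_0=-\frac{X}{R^4}-\Big\langle\frac{Y-Y_0}{R}\Big\rangle .
\]
For this weight $\partial_Xg_0=-R^{-4}$ and $\mu\le CR^{-2}$. Also
$\int\rho_0f^2\le CR^5$ and $\int\rho_0|r|\le CR$. Multiply \eqref{eqf} by
$\rho_0f$. By \eqref{ab} and Lemma \ref{l:key},
\[
\int\rho_0|\nabla^2f|^2\le CR^{-4}\int\rho_0f^2+2\int\rho_0|rf|\le CR .
\]
Identity \eqref{grad} then yields
\begin{equation}\label{step1}
\int\rho_0|\nabla f|^2\le C(R^5\cdot R)^{1/2}+CR^{-2}R^5\le CR^3 .
\end{equation}

\textit{Step 2. Enstrophy estimate.} For $\eta\in(0,1]$ to be chosen, take
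$\rho=e^g$ with
\[
g=g_0+h(X),\qquad h(X)=-\log\big(1+e^{-\eta(X-X_0)}\big).
\]
We have $h\le\min(0,\eta(X-X_0))$, $0<h'\le\eta$ and $|h''|\le\eta h'$.
Consequently,
\begin{equation}\label{mu}
\partial_Xg=h'-R^{-4},\qquad \mu^2\le C(A)\big(\eta^3h'+R^{-4}\big).
\end{equation}
Let $U=\nabla f$. Since
$Q(f)=\nabla^\perp f\cdot\nabla\Delta f=-\nabla\cdot(f\,\nabla^\perp\Delta f)$,
equation \eqref{eqf} reads
\[
\nabla\cdot\big(\Delta U+f\,(\Delta U)^\perp\big)-\partial_Xf=r .
\]
Multiply it by $-p$, where $p=\nabla\cdot(\rho U)$. As
$\int p\,\partial_Xf=-\int\rho\,U\cdot\partial_XU
=\frac12\int\rho\,\partial_Xg\,|U|^2$, we find
\[
\int\big(\Delta U+f\,(\Delta U)^\perp\big)\cdot\nabla p
+\frac12\int\rho\,\partial_Xg\,|U|^2=-\int rp .
\]
Because $\nabla(\nabla\cdot U)=\Delta U$, we have
$|\nabla p-\rho\Delta U|\le3\rho\,(|\nabla g||\nabla U|+\mu|U|)$. Because
$(\Delta U)^\perp\cdot\Delta U=0$, the left-hand side is therefore at least
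$\cE(U)-K\cR(U)$. On the support of $r$ we have
$|p|\le C\rho\le Ce^{-\eta X_0}\rho_0$, so the right-hand side is at most
$CRe^{-\eta X_0}$.

Now fix $\eta$, depending only on $K$ and $A$, so small that \eqref{mu} gives
$\partial_Xg-C_K\mu^2\ge\frac12h'-CR^{-4}$. Lemma \ref{l:key}, the bound
$\rho\le\rho_0$ and \eqref{step1} imply
\begin{equation}\label{step2}
\int\rho\,h'|U|^2\le CR^{-4}\int\rho_0|U|^2+CRe^{-\eta X_0}
\le C\big(R^{-1}+Re^{-\eta X_0}\big).
\end{equation}

\textit{Step 3. Conclusion.} Choose $R=e^{\eta X_0/2}$. On the square
$S=(X_0,Y_0)+(0,1)^2$ we have $X/R^4\le C$, $h\ge-\log2$ and
$h'\ge\eta/(1+e)$, hence $\rho h'\ge C^{-1}$. So \eqref{step2} gives
$\|\nabla\Psi\|_{L^2(S)}\le Ce^{-\eta X_0/4}$. By Sobolev embedding and
interpolation,
\[
\|\nabla\Psi\|_{C^1(\overline S)}\le C\|\nabla\Psi\|_{H^3(S)}
\le C\|\nabla\Psi\|_{L^2(S)}^{1/2}\|\nabla\Psi\|_{H^6(S)}^{1/2}
\le Ce^{-\nu X_0},\qquad\nu=\eta/8 .
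\]
Integrating in $X$, we see that $|\Psi(X,Y)-c(Y)|\le Ce^{-\nu X}$ for some
function $c$. This function is constant, since $\partial_Y\Psi\to0$ uniformly as
$X\to\infty$. Theorem \ref{t:far} is proved. \qed

\subsection{Uniqueness}

Let $\Psi$ be the solution built in Section \ref{s:ex}, and let $\Psi+v$ be any
$H^2_\ul$ solution of \eqref{bl}--\eqref{far}. Then $v\in\cH\subset L^\infty$.
Theorem \ref{t:far} applies to $\Psi+v$, and $c=0$ by \eqref{far}. Hence
$\sup_ke^{\nu k_1}\|v\|_k<\infty$ for some $\nu\in(0,\delta]$. Set
\[
K=3+2\|v\|_\infty,\qquad \kappa=\min(\kappa_K,\nu/4),\qquad
\rho=\rho_{\kappa,0}.
\]
Then $v\in H^2(\rho)$ and $\sum_k\|\rho v\|_k<\infty$, so $\rho v$ is an
admissible test function in \eqref{weak}. Subtracting the two equations, we get
\[
a(v,\rho v)+b(v,v,\rho v)=-b(\Psi,v,\rho v)-b(v,\Psi,\rho v).
\]
We use \eqref{ab} and \eqref{coer} on the left, and \eqref{tri} and
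\eqref{decay} on the right. With $W=e^{-\delta X}\rho$, this gives
\begin{equation}\label{uniq}
\int\rho\big(|\nabla^2v|^2+\kappa v^2\big)
\le C|\phi|\int W\big(v^2+|\nabla v|^2+|\nabla^2v|^2\big),
\end{equation}
where $C$ depends only on $A$ and $M$.

Since $\kappa\le\delta/4$, we have $-\partial_XW\ge\frac\delta2W$. For $z=v$ or
$z=\nabla v$, both of which vanish for $X<-M$, an integration by parts gives
$\frac\delta2\int W|z|^2\le2\int Wz\cdot\partial_Xz$. We obtain the Hardy
inequality
\[
\int W|z|^2\le\frac{16}{\delta^2}\int W|\partial_Xz|^2 .
\]
Moreover $W\le e^{\delta M}\rho$ on $\omega$. The right-hand side of
\eqref{uniq} is therefore at most $C_1|\phi|\int\rho|\nabla^2v|^2$, where $C_1$
depends only on $A$ and $M$, and in particular not on $v$ or $\kappa$. We
decrease $\delta_0$ so that $C_1\delta_0\le1$. Then \eqref{uniq} forces $v=0$,
and the proof of Theorem \ref{t:main} is complete. \qed

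\appendix
\section{Interior regularity}

We use the classical interior (Calder\'on--Zygmund) estimate for the
bilaplacian. Let $B\Subset B'$ be discs and let $m\ge2$ be an integer. If
$f\in L^4(B')$ and $\Delta^2f\in W^{m-4,4}(B')$, then $f\in W^{m,4}(B)$ and
\begin{equation}\label{cz}
\|f\|_{W^{m,4}(B)}\le C\big(\|\Delta^2f\|_{W^{m-4,4}(B')}+\|f\|_{L^4(B')}\big).
\end{equation}

\begin{lemma}\label{l:reg}
Let $B\Subset B'$ be concentric discs, and let $\Psi\in H^2(B')$ solve
$\Delta^2\Psi=\partial_X\Psi+Q(\Psi)$ in $B'$. Then $\Psi$ is smooth, and
$\|\Psi\|_{C^m(\overline B)}$ is bounded in terms of $m$, $A$, the two radii and
$\|\Psi\|_{H^2(B')}$.
\end{lemma}

\begin{proof}
The term $Q(\Psi)$ is a linear combination of second derivatives of the entries
of $\nabla\Psi\otimes\nabla\Psi$. This tensor lies in $L^4$, because
$H^1\subset L^8$. So \eqref{cz} gives $\Psi\in W^{2,4}$ on a smaller disc. If
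$\Psi\in W^{m,4}$ with $m\ge2$, the tensor lies in the algebra $W^{m-1,4}$, and
\eqref{cz} gives $\Psi\in W^{m+1,4}$ on a smaller disc. Induction and Sobolev
embedding conclude the proof.
\end{proof}

\end{document}
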